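\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}

\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\smti}{\textsc{Max-SMTI}}
\newcommand{\srti}{\textsc{Max-fSRTI}}
\newcommand{\usrti}{\textsc{Max-$\gamma$-fSRTI}}
\newcommand{\fst}{\mathrm{first}}
\newcommand{\lst}{\mathrm{last}}

\title{A Counting Proof of the $3/2$-Approximation\\ for Stable Roommates with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study large stable fractional-matchings in arbitrary graphs, where the preferences may have ties and an edge blocks only if its endpoints gain prescribed amounts. Cs\'aji showed that the maximum size can be $3/2$-approximated in polynomial time. His analysis makes the optimum half-integral, lifts it to a bipartite graph, and looks for a short augmenting path there.

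We show that none of these steps is needed. Each vertex gets weight $0$, $1$ or $2$, so that every edge used by the optimum weighs at least $2$ and every edge used by the algorithm weighs at most $3$. The ratio then follows from one line of double counting.
\end{abstract}

\section{Introduction}

The theory of matching under preferences goes back to Gale and Shapley \cite{GS}, who proved that every two-sided market has a stable matching; the book of Manlove \cite{Manlove} surveys the area. When agents can be indifferent between partners, stable matchings may differ in size, and it is natural to ask for a largest one. In bipartite graphs this problem is known as \smti. It is NP-hard \cite{IMMM}, but it has a $\frac32$-approximation \cite{McDermid}.

For arbitrary graphs, also called roommates instances, the approximability question was raised by Irving and Manlove \cite{IM}. Here a stable matching need not exist, so one maximizes over stable fractional-matchings. Cs\'aji \cite{Csaji24} proved that the ratio $\frac32$ can still be reached, even for a more general notion called $\gamma$-stability. We give a simpler proof of this theorem, in its full generality.

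\subsection{Related Work}

The first $\frac32$-approximation for \smti\ is due to McDermid \cite{McDermid}, and linear-time ones were found by Paluch \cite{Paluch} and Kir\'aly \cite{Kiraly}. A better constant would refute the Small Set Expansion Hypothesis \cite{DMM}. Building on Kir\'aly's algorithm and on that of Hamada et al.\ \cite{HMY}, Yokoi \cite{Yokoi} obtained the same ratio by replacing each edge with three parallel copies and taking any stable matching of the resulting strict instance. This edge duplication technique was extended to matroids and interval orders by Cs\'aji, Kir\'aly and Yokoi \cite{CKY}, and to $\gamma$-stability, with four copies, by Cs\'aji \cite{Csaji23}.

For roommates instances with strict preferences, Irving \cite{Irving} gave an algorithm that finds a stable matching if there is one, and Tan \cite{Tan} showed that a stable half-matching always exists and can be computed efficiently. Parallel edges and more general models are treated in \cite{CV,Fleiner}. The algorithm of \cite{Csaji24} combines Tan's theorem with the four copies of \cite{Csaji23}.

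The usual way to prove the ratio $\frac32$ is to exclude augmenting paths of length at most three in the union of the output and an optimal matching. For fractional-matchings this takes some preparation. The proof in \cite{Csaji24}, which is the only one we know for arbitrary graphs, has four steps.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item Balinski's theorem \cite{Balinski} is used to show that some optimum is half-integral.
\item The paths and cycles of this optimum and of the output are oriented, which gives two matchings in the bipartite double cover of the graph.
\item If the ratio fails, their symmetric difference contains an augmenting path of length one or three.
\item The path is mapped back to the original graph, where a case analysis of the copies rules it out.
\end{enumerate}

Counting arguments have been used before in the bipartite setting. Charging schemes give the ratios known for restricted ties in \cite{BPS,KPT}. Fractional solutions also appear as a benchmark in \cite{CKY}, where the output is shown to be within $\frac32$ of the optimum of the natural linear relaxation.

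\subsection{Our Contributions}

We replace steps (i)--(iv) with a weighting of the vertices. Let $M$ be the output and let $N$ be any $\gamma$-stable fractional-matching. A vertex gets weight $0$ if $M$ does not saturate it. A saturated vertex gets weight $2$ if it values the copies it receives at least as highly as its position in $N$, and weight $1$ otherwise. Stability of the auxiliary solution gives every edge of $N$ weight at least $2$. Stability of $N$ gives every edge of $M$ weight at most $3$. Hence $2|N|\le 3|M|$.

The argument stays in the given graph and applies to $N$ as it is. It uses no polyhedral theorem, no double cover and no alternating paths. It also covers the three-copy algorithm for weak stability, which has a separate proof in \cite{Csaji24}.

Our contribution is this analysis, that is, the proof of Claim~\ref{cl:ratio}. The algorithm and the stability argument (Claim~\ref{cl:stable}) are Cs\'aji's, except that we leave more freedom in breaking ties. The two local facts about the copies that bound the weights also underlie step (iv) and its predecessors in \cite{Yokoi,Csaji23}. The final inequality is the standard bound of a fractional-matching by a fractional vertex cover. The results of \cite{Csaji24} on popular matchings are not considered here.

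Our only external tool is Tan's theorem, which \cite{Csaji24} uses in the same way. It concerns strict preferences and gives no comparison with the optimum. A short proof is included as an appendix, so the paper can be checked without any of the references.

\subsection{Paper Structure}

Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:alg} gives the algorithm, with the proof of the main theorem in Section~\ref{sec:main} and the case of weak stability in Section~\ref{sec:weak}. Section~\ref{sec:conc} has closing remarks, and Appendix~\ref{app:tan} proves Tan's theorem.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ be a finite graph without loops, possibly with parallel edges. We write $e=uv$ if $e$ has endpoints $u$ and $v$, and $E(v)$ for the set of edges at $v$.

A \emph{fractional-matching} is a function $M:E\to\mathbb{R}_{\ge0}$ whose \emph{load} $M(E(v))=\sum_{e\in E(v)}M(e)$ is at most $1$ at every vertex $v$. Its \emph{size} is $|M|=\sum_{e\in E}M(e)$. It is a \emph{half-matching} if all its values lie in $\{0,\frac12,1\}$. A vertex with load $1$ is \emph{saturated}. A vertex $v$ \emph{holds} an edge $e\in E(v)$ in $M$ if $M(e)>0$.

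\subsection{Weakly Stable and $\gamma$-stable Matchings}

We use the model of \cite{Csaji24}. Each vertex $v$ has a valuation $p_v:E(v)\to\mathbb{R}_{\ge0}$, and a real value $p_v(\emptyset)\le0$ for being unmatched. If $M$ saturates $v$, then $p_v(M)$ is the least value of an edge that $v$ holds in $M$. Otherwise $p_v(M)=p_v(\emptyset)$. In both cases,
\begin{equation}\label{eq:held}
p_v(e)\ge p_v(M)\quad\text{whenever $v$ holds $e$ in $M$.}
\end{equation}

An edge $e=uv$ \emph{blocks} $M$ if $p_u(e)>p_u(M)$ and $p_v(e)>p_v(M)$; this forces $M(e)<1$. If no edge blocks $M$, then $M$ is \emph{weakly stable}. The problem \srti\ asks for a largest weakly stable fractional-matching.

For the general notion, each endpoint $v$ of each edge $e$ has two thresholds $0<\gamma_e^v<\delta_e^v$. The edge $e=uv$ \emph{$\gamma$-blocks} $M$ if
\[
\begin{array}{lll}
 & p_u(e)-\gamma_e^u\ge p_u(M)\ \text{ and } & p_v(e)-\delta_e^v\ge p_v(M),\\[3pt]
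\text{or}\quad & p_u(e)-\delta_e^u\ge p_u(M)\ \text{ and } & p_v(e)-\gamma_e^v\ge p_v(M).
\end{array}
\]
If no edge does so, then $M$ is \emph{$\gamma$-stable}.

\begin{center}
\colorbox{lightgray}{\begin{minipage}{0.95\linewidth}
\usrti
\begin{itemize}[leftmargin=1.1cm,itemsep=0pt]
\item[\textbf{In:}] A graph $G$ with valuations $p_v$ and thresholds $0<\gamma_e^v<\delta_e^v$.
\item[\textbf{Out:}] A $\gamma$-stable fractional-matching of the largest possible size.
\end{itemize}
\end{minipage}}
\end{center}

\subsection{Strict Preferences}

Suppose instead that each vertex $v$ has a strict order $\succ_v$ on its edges. In a fractional-matching, an edge $c$ is \emph{dominated at} its endpoint $v$ if $v$ is saturated and $d\succeq_v c$ for every edge $d$ that $v$ holds. The fractional-matching is \emph{stable} if every edge is dominated at one of its endpoints.

\begin{theorem}[Tan \cite{Tan}; see \cite{CV} for parallel edges]\label{thm:tan}
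Every loopless multigraph with strict preferences has a stable half-matching, and one can be found in polynomial time.
\end{theorem}

\section{The Algorithm}\label{sec:alg}

The algorithm of \cite{Csaji24} can be stated as follows.

\begin{enumerate}
\item Replace each edge $e=uv$ with four parallel copies $c$, which $u$ and $v$ value as in the table.
\[
\begin{array}{l|cccc}
 & \text{outer} & \text{inner} & \text{inner} & \text{outer}\\ \hline
q_u(c) & p_u(e) & p_u(e)-\gamma_e^u & p_u(e)-\delta_e^u & -\infty\\[2pt]
q_v(c) & -\infty & p_v(e)-\delta_e^v & p_v(e)-\gamma_e^v & p_v(e)
\end{array}
\]
Each vertex ranks the copies incident to it by decreasing value. Among copies of equal value it puts inner ones before outer ones, and it breaks the remaining ties arbitrarily.

\item Find a stable half-matching $M'$ of this strict instance by Theorem~\ref{thm:tan}.

\item Output $M$, where $M(e)$ is the sum of $M'(c)$ over the copies $c$ of $e$.
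\end{enumerate}

The table is symmetric in $u$ and $v$. Its inner columns are the two cases in the definition of $\gamma$-blocking. So, for every fractional-matching $X$ of $G$,
\begin{equation}\label{eq:block}
e=uv\text{ $\gamma$-blocks }X
\iff
\text{some copy $c$ of $e$ has }q_u(c)\ge p_u(X)\text{ and }q_v(c)\ge p_v(X).
\end{equation}
A copy as on the right is always inner, because an outer copy has value $-\infty$ at one end.

\subsection{Maximum Size $\gamma$-Stable Fractional-Matching}\label{sec:main}

\begin{theorem}[Cs\'aji \cite{Csaji24}]\label{thm:main}
\usrti\ has a polynomial-time $\frac32$-approximation algorithm. More precisely, the output $M$ is a $\gamma$-stable half-matching, and $|N|\le\frac32|M|$ for every $\gamma$-stable fractional-matching $N$.
\end{theorem}

\begin{proof}
The strict instance has $4|E|$ edges, so the running time is polynomial. Every vertex has the same load in $M$ as in $M'$. Hence $M$ is a half-matching, and $M$ and $M'$ saturate the same vertices.

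\begin{claim}\label{cl:stable}
$M$ is $\gamma$-stable.
\end{claim}
\begin{claimproof}
Suppose that $e=uv$ $\gamma$-blocks $M$, and let $c$ be the inner copy given by \eqref{eq:block}. In $M'$ it is dominated at an endpoint, say $u$. Then $u$ is saturated, so it holds a copy $d$ of an edge $f$ with $p_u(f)=p_u(M)$. We have
\[
q_u(d)\le p_u(f)=p_u(M)\le q_u(c),
\]
and the first inequality is strict unless $d$ is outer. As inner copies win ties, $c\succ_u d$. This contradicts the domination of $c$ at $u$.
\end{claimproof}

\begin{claim}\label{cl:ratio}
Every $\gamma$-stable fractional-matching $N$ satisfies $2|N|\le3|M|$.
\end{claim}
\begin{claimproof}
Give each vertex $v$ the weight
\[
w(v)=\begin{cases}
0 & \text{if $M$ does not saturate $v$,}\\
2 & \text{if $M$ saturates $v$ and every copy $c$ that $v$ holds in $M'$ has $q_v(c)\ge p_v(N)$,}\\
1 & \text{otherwise.}
\end{cases}
\]

\emph{If $e=uv$ has $N(e)>0$, then $w(u)+w(v)\ge2$.} This is clear if both weights are positive, so let $w(v)=0$. The copy of $e$ with value $p_u(e)$ at $u$ cannot be dominated at the unsaturated vertex $v$, so it is dominated at $u$. Thus $u$ is saturated and holds only copies of value at least $p_u(e)$. Since $p_u(e)\ge p_u(N)$ by \eqref{eq:held}, we get $w(u)=2$.

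\smallskip
\emph{If $e=uv$ has $M(e)>0$, then $w(u)+w(v)\le3$.} Some copy of $e$ is held by both $u$ and $v$ in $M'$. If both weights were $2$, this copy would show by \eqref{eq:block} that $e$ $\gamma$-blocks $N$.

\smallskip
Every vertex has load at most $1$ in $N$, and every vertex of positive weight has load exactly $1$ in $M$. Therefore
\[
2|N|\ \le\sum_{e=uv}N(e)\bigl(w(u)+w(v)\bigr)\ \le\ \sum_{v\in V}w(v)\ =\sum_{e=uv}M(e)\bigl(w(u)+w(v)\bigr)\ \le\ 3|M|,
\]
as claimed.
\end{claimproof}

The two claims prove the theorem.
\end{proof}

\begin{remark}\label{rem:general}
The proof uses only two properties of the inner copies: they satisfy \eqref{eq:block}, and each endpoint values them strictly below the original edge. So each edge $e=uv$ may have any finite list of pairs $(a,b)$ of positive numbers, and block when $u$ gains at least $a$ and $v$ gains at least $b$ for some pair on the list. With one inner copy per pair, the proof is unchanged. Rules of this kind are mentioned for bipartite graphs in \cite{Csaji23}.
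\end{remark}

\subsection{Maximum Size Weakly Stable Fractional-Matching}\label{sec:weak}

\begin{corollary}[Cs\'aji \cite{Csaji24}]
\srti\ has a polynomial-time $\frac32$-approximation algorithm that uses three copies of each edge.
\end{corollary}

\begin{proof}
Choose $\varepsilon>0$ smaller than every positive difference between two values of the same $p_v$, including $p_v(\emptyset)$. Then $p_v(e)>p_v(X)$ is equivalent to $p_v(e)-\varepsilon\ge p_v(X)$, for every fractional-matching $X$. Apply Remark~\ref{rem:general} with the single pair $(\varepsilon,\varepsilon)$ on every edge.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have proved the $\frac32$ ratio for stable roommates with ties by counting vertex weights. Halving the weights gives a fractional vertex cover of the support of $N$ with total value at most $\frac32|M|$. The count uses no integrality property of $M$ or $N$, and no structure of the graph, so the bipartite and the general case have the same analysis. It would be interesting to know whether similar weights can replace the exchange arguments needed under matroid constraints in \cite{Yokoi,CKY}.

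\appendix

\section{Stable Half-Matchings under Strict Preferences}\label{app:tan}

This appendix is only for readers who do not wish to take Theorem~\ref{thm:tan} from the literature. The method is that of Irving \cite{Irving} and Tan \cite{Tan}, phrased as a sequence of edge deletions in the manner of Fleiner \cite{Fleiner}.

\begin{proof}[Proof of Theorem~\ref{thm:tan}]
Let $H$ be the current graph, ignoring isolated vertices. Write $\fst(v)$ and $\lst(v)$ for the best and the worst edge of $v$ in $H$.

Call a nonempty edge set $F$ \emph{removable} if for each $f\in F$ there is an edge $e=uv\notin F$ such that $f=\lst(v)$ and $e$ is the best edge of $u$ in $H-F$. Then every stable half-matching $X$ of $H-F$ is stable in $H$. Indeed, $e$ is dominated at $v$, or it is dominated at $u$ and then $X(e)=1$. Either way $v$ is saturated, so $f$ is dominated at $v$. It therefore suffices to find, in polynomial time, a stable half-matching of $H$ or a removable set. In the second case we delete the set and repeat.

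Let $\pi(u)$ be the other endpoint of $\fst(u)$. If $\fst(u)\ne\lst(\pi(u))$ for some $u$, then $\{\lst(\pi(u))\}$ is removable. So assume that $\fst(u)=\lst(\pi(u))$ for all $u$. Then $\pi$ is injective, hence a permutation, and the first edges are exactly the last edges. Call the other edges \emph{middle} edges. If each vertex adds $\frac12$ to its first edge, we get a half-matching that saturates all vertices and so dominates all last edges. If there is no middle edge, it is stable.

Otherwise let $T$ be the set of endpoints of middle edges, and consider only the cycles of $\pi$ that meet $T$. Every vertex $v$ on them has at least two edges. (If $\fst(v)=\lst(v)$, this edge is also both first and last at its other end, so it forms a component that avoids $T$.) Let $Z$ consist of the vertices $u$ on these cycles for which the least $k\ge1$ with $\pi^k(u)\in T$ is odd. For $v$ on these cycles,
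\begin{equation}\label{eq:parity}
\pi^{-1}(v)\in Z\iff v\in T\ \text{ or }\ v\notin Z.
\end{equation}
In particular, $Z\neq\emptyset$.

For $u\in Z$, let $s(u)=uv$ be the second best edge of $u$, and put $\sigma(u)=\pi^{-1}(v)$. We claim that $s(u)$ is not the first edge of any vertex in $Z$, and that $\sigma(u)\in Z$.
\begin{itemize}[itemsep=0pt]
\item If $u\in T$, then $s(u)$ is a middle edge. So it is nobody's first edge, and $v\in T$.
\item If $u\notin T$, then $u$ has exactly two edges, so $s(u)=\lst(u)$ and $v=\pi^{-1}(u)$. The edge $s(u)$ is first only for $v$, and $v\notin Z$ by \eqref{eq:parity} applied to $u$.
\end{itemize}
In both cases \eqref{eq:parity} applied to $v$ gives $\sigma(u)\in Z$.

Take a cycle $R$ of the map $\sigma:Z\to Z$, and let $F=\{\fst(u):u\in R\}$. Each edge of $F$ has the form $\fst(\sigma(u))=\lst(v)$, where $u\in R$ and $s(u)=uv$. Since $\fst(u)\in F$ and $s(u)\notin F$, the edge $s(u)$ is the best edge of $u$ in $H-F$. Hence $F$ is removable.
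\end{proof}

\end{document}
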